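\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb S^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\numberwithin{equation}{section}

\title{A symmetrization approach to Gromov's Filling Area Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gromov's filling area conjecture, with its equality case, for all Riemannian isometric fillings of Euler characteristic at least $-2$, orientable or not. This follows from a criterion valid in every topological type: the sharp bound $2\pi$ holds as soon as one Green's function on a twisted double of the filling has only separating level curves. The criterion is conformal and involves no symmetry or smallness assumption. It holds on an open set of conformal classes in genus two and in every nonorientable type, and on a set of codimension $g-2$ in genus $g$. The general conjecture remains open.
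\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ carry its length metric. A \emph{Riemannian isometric filling} of $\T$ is a compact connected Riemannian surface $M$ whose boundary has an arclength parametrization $\gamma:\T\to\partial M$ with
\begin{equation}\label{eq:filling}
d_M(\gamma(s),\gamma(s'))=d_{\T}(s,s')\qquad\text{for all }s,s'\in\T .
\end{equation}
Gromov \cite{Gromov83} conjectured that an orientable filling has area at least $2\pi$, the area of the unit hemisphere. For disks he derived this from Pu's inequality \cite{Pu52}. The same bound was obtained in genus one by Bangert, Croke, Ivanov, and Katz \cite{BCIK05}, and for M\"obius bands by Cossarini \cite{Cossarini20}. For arbitrary topology, Chen, Li, and Zhong \cite{CLZ26} proved the lower bound $14\zeta(3)/\pi\approx5.357$. Z\"ust \cite{Zust26} raised it to $11\pi^2/20$, and beyond $5.5$ by linear programming.

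This paper gives a new way of reaching the sharp constant. Our first result is the following.

\begin{theorem}\label{thm:small}
Let $M$ be a Riemannian isometric filling of $\T$, orientable or not, with $\chi(M)\ge-2$. Then
\[
\Area(M)\ge2\pi,
\]
and equality holds only for the unit hemisphere.
\end{theorem}

Besides the three cases above, this covers the Klein bottle with one hole and the connected sum of three projective planes with one hole. It is deduced from a criterion that puts no restriction on the topology.

Identify $\gamma(s)$ with $\gamma(s+\pi)$ to obtain a closed surface $N$. It has a double cover $q:X\to N$ consisting of two copies of $M$, with deck transformation $\tau$. For $p\in X$, let $g_p$ be the harmonic function on $X\setminus\{p,\tau p\}$ that has a positive logarithmic pole at $p$ and satisfies $g_p\circ\tau=-g_p$. We call $o\in X$ a \emph{tree pole} if, for every regular value $t>0$ of $g_o$, each component of $\{g_o=t\}$ projects to a separating curve in $N$. The name refers to the Reeb graph of $|g_o|$ on $N$. For example, $o$ is a tree pole if the regular level sets of $g_o$ are connected.

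\begin{theorem}\label{thm:criterion}
Let $M$ be a Riemannian isometric filling of $\T$ of any topological type. If $X$ has a tree pole, then $\Area(M)\ge2\pi$, and equality holds only for the unit hemisphere.
\end{theorem}

The existence of a tree pole depends only on the conformal class of $N$. The next result shows that many classes have one.

\begin{theorem}\label{thm:size}
Fix the topological type of $M$. In the Teichm\"uller space of $N$, the conformal classes that have a tree pole contain
\begin{enumerate}
\item a nonempty open set, if $M$ is nonorientable or has genus two;
\item a submanifold of codimension $g-2$, if $M$ is orientable of genus $g\ge3$.
\end{enumerate}
\end{theorem}

For comparison, the argument of \cite{BCIK05} applies when $X$ is hyperelliptic, a condition of codimension $2g-2$.

The proof of Theorem~\ref{thm:criterion} has two parts. Since $p$ and $\tau p$ are at distance at least $\pi$, a length-area argument gives $\int_X\cosh g_p\,dA\ge2\pi^2$ for every $p$. It is therefore enough to find a probability measure $\mu$ on $X$ whose potential $\int\cosh g_p(x)\,d\mu(p)$ is at most $\pi/2$, its value on the round sphere. We build $\mu$ from $g_o$, and we bound the potential by rearranging $g_x$ along the level sets of $g_o$. The rearrangement can fail on a disconnected level set. For a tree pole, either Green's formula repairs the failure or the area exceeds $2\pi$ for a simpler reason. To prove Theorem~\ref{thm:small}, we then find a tree pole by applying the maximum principle to the flux through a level curve, viewed as a function of the pole.

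The use of the conformal class goes back to Pu \cite{Pu52}, and the reformulation in terms of an involution is taken from \cite{BCIK05}. Both of those proofs rely on a holomorphic map of degree at most two onto the sphere, which we do not need. Our rearrangement argument adapts Baernstein's star function and his proof of its subharmonicity \cite{Baernstein74}. The flat structure associated with a function such as $g_o$ is the light-cone diagram of Giddings and Wolpert \cite{GW87}.

Other approaches work with the distance functions from boundary points. Ivanov \cite{Ivanov11} used them to treat Finsler disks, and Chambers \cite{Chambers22} obtained bounds depending on the genus. Z\"ust \cite{Zust21,Zust26} and Chen, Li, and Zhong \cite{CLZ26} used them to build calibrating forms. We use distances from interior points instead, averaged against a measure adapted to the conformal class.

We do not prove the conjecture in general. An orientable filling of genus two has $\chi=-3$, and we obtain the sharp bound for it only when its conformal class has a tree pole.

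In Section~\ref{sec:green}, we pass to closed surfaces and prove the length-area inequality. Section~\ref{sec:criterion} contains the rearrangement argument and the proof of Theorem~\ref{thm:criterion}. Theorems~\ref{thm:small} and~\ref{thm:size} are proved in Sections~\ref{sec:small} and~\ref{sec:size}.

\section{Green's Functions on the Double Cover}\label{sec:green}

\subsection{Passage to a closed surface}

Let $M$ be an isometric filling. Form $X$ from $M\times\{+,-\}$ by gluing $(\gamma(s),+)$ to $(\gamma(s+\pi),-)$. Set $\tau(x,\pm)=(x,\mp)$ and $N=X/\tau$, and let $\alpha\in H^1(N;\Z_2)$ be the class of the covering $q:X\to N$. In collar coordinates the metric of $X$ is Lipschitz. It therefore has isothermal coordinates, in which the conformal factor is continuous and positive.

\begin{lemma}\label{lem:double}
We have $\Area(N)=\Area(M)$, $\chi(N)=\chi(M)$, $\alpha^2\ne0$, and
\begin{equation}\label{eq:disp}
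d_X(p,\tau p)\ge\pi\qquad\text{for all }p\in X.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions are clear. The image of $\partial M$ in $N$ is a one-sided simple closed curve dual to $\alpha$, so $\alpha^2\neq0$.

Let $y=(\gamma(s),+)$. By \eqref{eq:filling}, the functions $d_M(\cdot,\gamma(s))$ on $M\times\{+\}$ and $d_M(\cdot,\gamma(s+\pi))$ on $M\times\{-\}$ agree along the seam. They define a $1$-Lipschitz function on $X$ that equals $0$ at $y$ and $\pi$ at $\tau y$. Thus \eqref{eq:disp} holds on the seam. A path from $p$ to $\tau p$ meets the seam at some point $y$. Its part after $y$, followed by the $\tau$-image of its part before $y$, joins $y$ to $\tau y$ and has the same length.
\end{proof}

From now on, $N$ is any closed connected surface with a Lipschitz Riemannian metric. The map $q:X\to N$ is a connected double cover with class $\alpha$ and deck transformation $\tau$, and we assume \eqref{eq:disp}. Neither surface needs to be orientable.

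\subsection{Odd Green's functions}

For $p\in X$, let $g_p$ be the unique solution of
\[
\Delta g_p=-2\pi\delta_p+2\pi\delta_{\tau p},\qquad g_p\circ\tau=-g_p .
\]
It depends only on the conformal class. Green's formula gives the symmetry
\begin{equation}\label{eq:sym}
g_p(x)=g_x(p).
\end{equation}

Fix $o\in X$, and write $h=g_o$ and $L_t=\{h=t\}$. Away from the poles and the finitely many critical points, $h$ and a local harmonic conjugate $\theta$ form conformal coordinates $(t,\theta)$. In these coordinates the metric is
\[
\rho^2(dt^2+d\theta^2),\qquad \rho=|\nabla h|^{-1}.
\]
We call $dt^2+d\theta^2$ the \emph{flat metric}. It induces on each level set the \emph{flux measure} $dm=|d\theta|$, of total mass $2\pi$. For a component $c$ of a regular level set, we put $\ell(c)=m(c)$.

The gradient lines leaving $o$ are labeled by an angle $\theta\in\T$. For $\theta$ outside a finite set $\Theta$, the line avoids the critical points and runs to $\tau o$; we call such a line \emph{complete}. Let $\Psi(t,\theta)$ be its point on $L_t$. Then
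\[
\Psi:\R\times(\T\setminus\Theta)\longrightarrow X
\]
is an injective local isometry for the flat metric. For every $t$, the map $\Psi(t,\cdot)$ misses only finitely many points of $L_t$ and carries $d\theta$ to $dm$. In particular,
\begin{equation}\label{eq:coarea}
\int_XF(h)|\nabla h|^2\,dA=2\pi\int_\R F(t)\,dt
\end{equation}
for every measurable $F\ge0$. Hence
\begin{equation}\label{eq:mu}
d\mu=\frac1{4\pi}\sech^2(h)\,|\nabla h|^2\,dA
\end{equation}
is a probability measure on $X$.

\begin{lemma}\label{lem:cosh}
For every $p\in X$,
\[
\int_X\cosh g_p\,dA\ge2\pi^2 .
\]
If equality holds for some $p$, then $X$ is a round sphere.
\end{lemma}

\begin{proof}
The function $u=d_X(\tau p,\cdot)$ is $1$-Lipschitz, so \eqref{eq:disp} gives
\[
2\pi^2\le2\pi\bigl(u(p)-u(\tau p)\bigr)=\int_X\langle\nabla g_p,\nabla u\rangle\,dA\le\int_X|\nabla g_p|\,dA .
\]
By \eqref{eq:coarea} applied to $g_p$, we have $\int_X\sech(g_p)|\nabla g_p|^2\,dA=2\pi^2$. The inequality now follows from Cauchy--Schwarz.

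In the case of equality, $|\nabla g_p|=C\cosh g_p$ for a constant $C>0$. Then $g_p$ has no critical points, and the metric is $C^{-2}\sech^2(t)(dt^2+d\theta^2)$ on the full cylinder. This is a round sphere in Mercator coordinates.
\end{proof}

\section{The Sharp Bound for a Tree Pole}\label{sec:criterion}

The goal of this section is the following closed version of Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:closed}
If \eqref{eq:disp} holds and $X$ has a tree pole, then $\Area(N)\ge2\pi$. Equality holds only if $X$ is the unit round sphere.
\end{theorem}

Throughout the section, $o$ is a tree pole, $h=g_o$, and $\mu$ is given by \eqref{eq:mu}.

\subsection{Branches}

Let $c$ be a component of $L_t$, where $t>0$ is a regular value. The curve $q(c)$ separates $N$. Let $X_c\subset X$ be the preimage of the closure of the side that does not contain $q(o)$. We call $X_c$ the \emph{branch} below $c$.

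\begin{lemma}\label{lem:branch}
The branches have the following properties.
\begin{enumerate}
\item $\partial X_c=c\cup\tau c$, and $|h|<t$ in the interior of $X_c$.
\item Different components of $L_t$ have disjoint branches.
\item A complete gradient line that meets $X_c$ enters it through $c$ and leaves it through $\tau c$.
\item If $x\in X$ and $|h(x)|\ne t$, then
\begin{equation}\label{eq:greenbranch}
\int_c\bigl(g_x-t\,\partial_tg_x\bigr)\,dm=2\pi h(x)\,\one_{X_c}(x),
\end{equation}
where the right side is understood to be zero for $x\notin X_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch contains no pole of $h$, so (1) follows from the maximum principle. The interior of $q(X_c)$ is then a component of $q(\{|h|<t\})$ whose boundary is $q(c)$, which gives (2). Since $h$ decreases from $+\infty$ to $-\infty$ along a complete line, (3) follows from (1).

For (4), apply Green's formula to $g_x$ and $h$ on $X_c$. The set $X_c$ is $\tau$-invariant and both functions are odd, so
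\[
\int_{\partial X_c}\bigl(g_x\,\partial_nh-h\,\partial_ng_x\bigr)=4\pi h(x)\one_{X_c}(x).
\]
The curves $c$ and $\tau c$ contribute equally to the left side, and the outward normal along $c$ points in the direction of $\nabla h$.
\end{proof}

We first show that a branch that is tall compared with its flux forces a large area.

\begin{lemma}\label{lem:tall}
Suppose that, for some regular value $t_0>0$, the set $L_{t_0}$ is disconnected and has a component $c$ with $\ell(c)<4t_0$. Then $\Area(N)>2\pi$.
\end{lemma}

\begin{proof}
Replacing $c$ by the component of least flux, we may assume that $\ell(c)\le\pi$. We estimate the areas of two regions $Y$, each with a set $S$ of complete gradient lines of measure $\ell$, a height $T$, and a number $w$:
\begin{enumerate}
\item[(a)] $Y=X_c$, with $S$ the lines that meet $c$, $\ell=w=\ell(c)$, and $T=t_0$;
\item[(b)] $Y=X\setminus X_c$, with $S$ the other lines, $\ell=2\pi-\ell(c)$, $w=2\pi$, and $T$ arbitrary.
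\end{enumerate}
In both cases $m(L_t\cap Y)\le w$ for $0<t<T$. Let $\Lambda(t)$ be the Riemannian length of $L_t\cap Y$.

Take a regular value $t\in(0,T)$ with $t\neq t_0$, and a line in $S$. Let $y$ be its point on $L_t$, and let $c'$ be the component of $L_t$ containing $y$. By Lemma~\ref{lem:branch}(3), the line meets $L_{-t}$ at a point of $\tau c'$. That point is joined to $\tau y$ by at most half of $\tau c'$. Both $c'$ and the segment of the line between $L_t$ and $L_{-t}$ lie in $Y$. By \eqref{eq:disp}, this segment has length at least $\pi-\Lambda(t)/2$. Integrating over $S$ and using the symmetry $\tau$, we obtain
\[
2\int_0^t\Lambda(r)\,dr\ge\ell\Bigl(\pi-\frac{\Lambda(t)}2\Bigr).
\]
With $\kappa=4/\ell$, this reads $\Lambda(t)+\kappa\int_0^t\Lambda\ge2\pi$. Multiplying by $\kappa\cosh(\kappa(T-t))$ and integrating over $(0,T)$ gives
\[
\kappa\int_0^Te^{\kappa(T-t)}\Lambda(t)\,dt\ge2\pi\sinh(\kappa T).
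\]
Moreover, $\Lambda(t)^2\le w\int_{L_t\cap Y}\rho^2\,dm$, so that $\int_0^T\Lambda^2\le w\Area(q(Y))$. The Cauchy--Schwarz inequality now yields
\[
\Area(q(Y))\ge\frac{\pi^2}2\,\frac\ell w\,\bigl(1-e^{-8T/\ell}\bigr).
\]
In case (a) we have $8T/\ell>2$. In case (b) we have $\ell/w\ge1/2$, and we let $T\to\infty$. Adding the two bounds, we conclude that
\[
\Area(N)\ge\frac{\pi^2}2\Bigl(\frac32-e^{-2}\Bigr)>6.7>2\pi .\qedhere
\]
\end{proof}

It remains to treat the case in which
\begin{equation}\label{eq:short}
\ell(c)\ge4t\quad\text{for every component $c$ of every disconnected regular level $L_t$, $t>0$.}
\end{equation}

\subsection{The spherical model}

Give $\R\times\T$ the metric $\sech^2(t)(dt^2+d\theta^2)$ of the unit sphere. The antipodal map is $(t,\theta)\mapsto(-t,\theta+\pi)$. For $a\neq0$, the odd Green's function with pole $(a,0)$ is
\[
V(t,\theta)=\frac12\log\frac{\cosh(t+a)+\cos\theta}{\cosh(t-a)-\cos\theta}=\log\cot\frac d2 ,
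\]
where $d$ is the spherical distance to $(a,0)$. Since $\cosh V=1/\sin d$, we have
\begin{equation}\label{eq:modelintegral}
\int_\R\int_{\T}\cosh V(t,\theta)\sech^2(t)\,d\theta\,dt=2\pi^2 .
\end{equation}
For $0\le\beta\le\pi$, set
\[
V^*(t,\beta)=\int_{-\beta}^{\beta}V(t,\theta)\,d\theta .
\]
Because $V$ is harmonic, $V^*_{tt}+V^*_{\beta\beta}=0$ for $t\neq\pm a$. The next lemma is the model counterpart of \eqref{eq:greenbranch}.

\begin{lemma}\label{lem:model}
If $0<t_0\le\frac12\min\{\beta,\pi-\beta\}$ and $t_0\ne|a|$, then
\[
V^*(t_0,\beta)-t_0V^*_t(t_0,\beta)\ge2\pi a\,\one_{\{0<a<t_0\}} .
\]
\end{lemma}

\begin{proof}
Green's formula for $V$ and $t$ on $(0,t_0)\times(-\beta,\beta)$ gives
\[
V^*(t_0,\beta)-t_0V^*_t(t_0,\beta)=2\pi a\,\one_{\{0<a<t_0\}}+V^*(0,\beta)-2\int_0^{t_0}t\,|V_\theta(t,\beta)|\,dt,
\]
where
\[
|V_\theta(t,\beta)|=-V_\theta(t,\beta)=\frac{\sin\beta}2\left(\frac1{\cosh(t+a)+\cos\beta}+\frac1{\cosh(t-a)-\cos\beta}\right).
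\]
Both $V^*(0,\beta)$ and $|V_\theta(t,\beta)|$ are unchanged when $(a,\beta)$ is replaced by $(-a,\pi-\beta)$. In comparing them we may therefore assume that $\beta\le\pi/2$.

For $|\theta|\le\beta$, we have $V(0,\theta)=\operatorname{artanh}(\cos\theta/\cosh a)\ge\cos\theta/\cosh a$. Hence
\[
V^*(0,\beta)\ge\frac{2\sin\beta}{\cosh a}.
\]
For $t\ge0$, both denominators in the formula for $|V_\theta|$ are at least $(1-\cos\beta)e^{-t}\cosh a$. Using $t_0\le\beta/2\le\pi/4$ and $1-\cos\beta\ge4\beta^2/\pi^2$, we get
\[
2\int_0^{t_0}t\,|V_\theta(t,\beta)|\,dt\le\frac{t_0^2e^{t_0}}{1-\cos\beta}\,\frac{\sin\beta}{\cosh a}\le\frac{\pi^2e^{\pi/4}}{16}\,\frac{\sin\beta}{\cosh a}.
\]
The lemma follows, since $\pi^2e^{\pi/4}/16<1.4$.
\end{proof}

\subsection{The comparison inequality}

\begin{proposition}\label{prop:comparison}
Assume \eqref{eq:short}. Then, for almost every $x\in X$,
\[
\int_X\cosh g_x\,d\mu\le\frac\pi2 .
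\]
\end{proposition}

\begin{proof}
We may assume that $x$ lies on a complete gradient line and that $a=h(x)$ is a nonzero regular value of $h$. Write $v(t,\theta)=g_x(\Psi(t,\theta))$, and let $V$ be the model function with the same $a$. Following \cite{Baernstein74}, define
\[
v^*(t,\beta)=\sup\left\{\int_Ev(t,\theta)\,d\theta:\ E\subset\T,\ |E|=2\beta\right\},\qquad0\le\beta\le\pi .
\]
The supremum is attained. The map $t\mapsto v(t,\cdot)$ is continuous into $L^1(\T)$, so $v^*$ is continuous. We will prove that
\[
\phi(t):=\max_{0\le\beta\le\pi}\bigl(v^*(t,\beta)-V^*(t,\beta)\bigr)
\]
vanishes identically.

\smallskip
\emph{Step 1: boundary values.}
By \eqref{eq:sym}, $g_x(o)=a$. Thus $v(t,\cdot)$ and $V(t,\cdot)$ both tend uniformly to $\pm a$ as $t\to\pm\infty$, and $\phi(t)\to0$.

Outside finitely many heights, the derivative of $v^*(t,\pi)=\int_{L_t}g_x\,dm$ is the flux of $\nabla g_x$ through $L_t$. This flux is $2\pi(\one_{\{a>t\}}-\one_{\{-a>t\}})$, which is also the derivative of $V^*(t,\pi)$. Therefore
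\begin{equation}\label{eq:means}
v^*(t,\pi)=V^*(t,\pi),\qquad v^*(t,0)=V^*(t,0)=0 .
\end{equation}
In particular $\phi\ge0$, and where $\phi(t)>0$ the maximum is attained at some $\beta\in(0,\pi)$.

Oddness gives $v^*(-t,\beta)=v^*(t,\pi-\beta)-v^*(t,\pi)$, and the same identity holds for $V^*$. Hence $\phi$ is even.

\smallskip
\emph{Step 2: there are no concave corners.}
We claim that if $\phi(t_0)>0$, then
\begin{equation}\label{eq:corner}
\phi(t_0+r)+\phi(t_0-r)-2\phi(t_0)\ge-o(r)\qquad\text{as }r\downarrow0 .
\end{equation}
Choose $\beta\in(0,\pi)$ and $E$ that realize $\phi(t_0)$. Then
\[
F(t)=\int_Ev(t,\theta)\,d\theta-V^*(t,\beta)
\]
satisfies $F\le\phi$ and $F(t_0)=\phi(t_0)$. It suffices to prove \eqref{eq:corner} for $F$.

Suppose that $t_0\ne\pm a$. Near a critical point, $h$ is a constant plus $\operatorname{Re}z^k$ in a conformal coordinate $z$, and the flat distance to the critical point is $|z|^k$. It follows that $|v_t(t,\theta)|\le C\dist(\theta,\Theta)^{-\sigma}$ for $t$ near $t_0$, with some $\sigma<1$. (If $\Theta$ is empty, $v_t$ is bounded there.) By dominated convergence, $F$ is differentiable at $t_0$.

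Suppose that $t_0=a$, and write $x=\Psi(a,\theta_x)$. Near $x$, the function $v$ is $-\frac12\log((t-a)^2+(\theta-\theta_x)^2)$ plus a smooth function. Since $\int_\R\log(1+r^2/y^2)\,dy=2\pi r$, the second difference of $\int_Ev\,d\theta$ is at least $-2\pi r-o(r)$. That of $V^*(\cdot,\beta)$ equals $-2\pi r+o(r)$.

Finally, suppose that $t_0=-a$. The logarithm then has the opposite sign, so the second difference of $\int_Ev\,d\theta$ is at least $-o(r)$. The function $V^*(\cdot,\beta)$ is smooth near $-a$, because $\beta<\pi$. This proves the claim.

\smallskip
\emph{Step 3: choice of a height.}
Suppose that $K=\max\phi>0$. Choose $T$ so that $\phi<K/2$ outside $(-T,T)$, and choose $\varepsilon>0$ with $\varepsilon(T^2+T)<K/8$. For $|\eta|<\varepsilon$, the function
\[
\phi(t)+\varepsilon t^2+\eta t
\]
attains its maximum over $[-T,T]$ at an interior point $t_0$ with $\phi(t_0)>3K/4$.

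If the same point $t_0$ served for two values $\eta_1<\eta_2$, the left side of \eqref{eq:corner} would be at most $-(\eta_2-\eta_1)r$. So each point serves for at most one $\eta$. We can therefore choose $\eta$ such that $t_0$ is a regular value different from $0$ and $\pm a$. Since $\phi$ is even, we may assume that $t_0>0$.

Let $\beta\in(0,\pi)$ realize $\phi(t_0)$. The function $g_x$ is real analytic on each circle of $L_{t_0}$. Hence we can realize $v^*(t_0,\beta)$ by a set $E\subset L_{t_0}$ that is a finite disjoint union of whole circles and closed arcs of positive length, with
\[
\{g_x>\lambda\}\cap L_{t_0}\subset E\subset\{g_x\ge\lambda\}
\]
for some $\lambda$. A neighborhood of $L_{t_0}$ is a union of flat cylinders, and we use the gradient flow to transport subsets of $L_{t_0}$ to nearby levels.

\smallskip
\emph{Step 4: the set $E$ has no arc component.}
Suppose that a component $J$ of $E$ is an arc. For small $|b|$, let $E_b$ be obtained from $E$ by moving both endpoints of $J$ outward by $b$, and set
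\[
F(t,b)=\int_{E_b}g_x\,dm-V^*(t,\beta+b),
\]
where the integral is taken at height $t$. Then $F(t,b)\le\phi(t)$, with equality at $(t_0,0)$. At this point, therefore, $F_{bb}\le0$ and $F_{tt}\le-2\varepsilon$.

At each endpoint of an arc of $E$, the outward tangential derivative $\partial_\nu g_x$ is nonpositive. Since $g_x$ and $V^*$ are harmonic, we find at $(t_0,0)$ that
\[
F_{tt}+F_{bb}=-\sum_{\partial E}\partial_\nu g_x+\sum_{\partial J}\partial_\nu g_x\ge0 .
\]
This is a contradiction.

\smallskip
\emph{Step 5: the set $E$ is not a union of circles.}
Suppose that it is. Since $0<\beta<\pi$, both $E$ and its complement contain a component of $L_{t_0}$. By \eqref{eq:short}, we have $t_0\le\frac12\min\{\beta,\pi-\beta\}$.

Set $F(t)=\int_Eg_x\,dm-V^*(t,\beta)$. Again $F\le\phi$ with equality at $t_0$, so $F'(t_0)=-2\varepsilon t_0-\eta$. Hence
\[
F(t_0)-t_0F'(t_0)\ge\phi(t_0)-\varepsilon T>0 .
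\]
On the other hand, by Lemma~\ref{lem:branch}, the point $x$ lies in at most one branch below $E$, and it lies in none unless $|a|<t_0$. Summing \eqref{eq:greenbranch} over the circles of $E$ gives
\[
\int_E\bigl(g_x-t_0\,\partial_tg_x\bigr)\,dm\le2\pi a\,\one_{\{0<a<t_0\}} .
\]
Together with Lemma~\ref{lem:model}, this yields $F(t_0)-t_0F'(t_0)\le0$, a contradiction.

\smallskip
\emph{Step 6: conclusion.}
Steps 4 and 5 show that $\phi\equiv0$. For all $t$ and $\lambda$, it follows that
\[
\int_{\T}(v-\lambda)_+\,d\theta=\max_\beta\bigl(v^*-2\beta\lambda\bigr)\le\max_\beta\bigl(V^*-2\beta\lambda\bigr)\le\int_{\T}(V-\lambda)_+\,d\theta .
\]
By \eqref{eq:means}, $v(t,\cdot)$ and $V(t,\cdot)$ have the same mean, so the same inequality holds for $-v$ and $-V$. The identity
\[
\cosh y=1+\int_0^\infty\bigl((y-\lambda)_++(-y-\lambda)_+\bigr)\cosh\lambda\,d\lambda
\]
then gives $\int_{\T}\cosh v\,d\theta\le\int_{\T}\cosh V\,d\theta$ for every $t$. We multiply by $\sech^2(t)/4\pi$, integrate in $t$, and use \eqref{eq:modelintegral}.
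\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:tall}, we may assume \eqref{eq:short}. Lemma~\ref{lem:cosh}, the symmetry \eqref{eq:sym}, and Proposition~\ref{prop:comparison} give
\[
2\pi^2\le\int_X\int_X\cosh g_p(x)\,dA(x)\,d\mu(p)\le\frac\pi2\Area(X)=\pi\Area(N).
\]
If $\Area(N)=2\pi$, then equality holds in Lemma~\ref{lem:cosh} for $\mu$-almost every $p$. Thus $X$ is a round sphere of area $4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The inequality follows from Lemma~\ref{lem:double} and Theorem~\ref{thm:closed}. In the case of equality, $X$ is the unit sphere and $\tau$ is a free isometric involution, hence the antipodal map. The seam is a closed curve of length $2\pi$ that contains the antipode of each of its points. It is therefore a great circle, and $M$ is a hemisphere.
\end{proof}

\section{Fillings of Euler Characteristic at Least $-2$}\label{sec:small}

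In this section we show that, for small topology, every conformal class has a tree pole.

\begin{proposition}\label{prop:existence}
If $\alpha^2\ne0$ and $\chi(N)\ge-2$, then $X$ has a tree pole.
\end{proposition}

By a \emph{level curve of $o$} we mean the projection to $N$ of a component of $\{g_o=t\}$, where $t>0$ is a regular value. We write $\ell(c)$ for the flux of that component. A level curve is simple and two-sided, and $\alpha$ vanishes on it. Two level curves of the same point are equal or disjoint. If $c$ is nonseparating, then its level set is disconnected, so $0<\ell(c)<2\pi$.

\begin{lemma}\label{lem:flux}
Assume that $\alpha^2\ne0$ and $\chi(N)\ge-2$. If $c$ and $c'$ are nonseparating level curves of the same point $o$, then
\[
\dist(\ell(c),2\pi\Z)=\dist(\ell(c'),2\pi\Z).
\]
\end{lemma}

\begin{proof}
Assume that $c\ne c'$. Let $e\in H_1(N;\Z_2)$ be Poincar\'e dual to $\alpha$. Since $e\cdot e=1$, the intersection form is nondegenerate on $e^\perp$, which has dimension $1-\chi(N)\le3$. The nonzero classes $[c]$ and $[c']$ span a totally isotropic subspace of $e^\perp$. Such a subspace has dimension at most one, so $[c]=[c']$. Thus $c\cup c'$ cuts $N$ into two connected surfaces $P$ and $P'$, each bounded by both curves.

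Cap off their boundary circles with disks to obtain closed surfaces $\widehat P$ and $\widehat P'$. Then $\chi(\widehat P)+\chi(\widehat P')=\chi(N)+4\ge2$, so their $\Z_2$ Betti numbers satisfy
\[
b_1(\widehat P)+b_1(\widehat P')\le2 .
\]
Since $\alpha$ vanishes on $c$ and $c'$, it induces classes $\widehat\alpha$ and $\widehat\alpha'$ on these surfaces. Evaluating on fundamental classes gives $\widehat\alpha^2+\widehat\alpha'^2=\alpha^2=1$ in $\Z_2$. We may assume that $\widehat\alpha^2=1$ and $\widehat\alpha'^2=0$. Then $b_1(\widehat P)\ge1$, so $\widehat P'$ is a sphere or a projective plane. On either surface, a class with zero square is zero. Hence $\alpha$ vanishes on $P'$.

It follows that $P'$ lifts to a subsurface of $X$ bounded by one lift of $c$ and one lift of $c'$. The outward flux of $\nabla g_o$ through its boundary is $\pm\ell(c)\pm\ell(c')$. By the divergence theorem, this number lies in $2\pi\Z$.
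\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Suppose that every $o\in X$ has a nonseparating level curve $c$. By Lemma~\ref{lem:flux},
\[
f(o)=\dist(\ell(c),2\pi\Z)\in(0,\pi]
\]
is a well-defined function on $X$.

Fix $o$ and $c$. Let $\widetilde c$ be the lift of $c$ on which $g_o>0$, cooriented by $\nabla g_o$. For $p\in U=X\setminus q^{-1}(c)$, let $H(p)$ be the flux of $\nabla g_p$ through $\widetilde c$. By \eqref{eq:sym}, $H$ is harmonic on $U$. Moreover,
\begin{equation}\label{eq:H}
H(\tau o)=-H(o),\qquad H(o)=\ell(c)\in(0,2\pi).
\end{equation}
As $p\to o$, the function $g_p$ converges smoothly to $g_o$ near $\widetilde c$. For $p$ near $o$, it therefore has a component of a regular level set that is isotopic to $\widetilde c$ inside a collar free of poles. This component projects to a nonseparating curve and has flux $H(p)$. Thus
\[
f=\min\{H,\,2\pi-H\}\qquad\text{near }o .
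\]
In particular, $f$ is continuous on $X$.

Now let $o$ be a minimum point of $f$. If $H(o)\ne\pi$, then $H$ has a local extremum at $o$. If $H(o)=\pi$, then $f\equiv\pi$, so $H=\pi$ near $o$. In both cases the harmonic function $H$ is constant near $o$.

The surface $N\setminus c$ is connected, and $\alpha$ does not vanish on it. Indeed, otherwise $\alpha$ would be zero or dual to the two-sided curve $c$, and its square would vanish. Hence $U$ is connected. By unique continuation, $H$ is constant on $U$, contrary to \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:double} and Proposition~\ref{prop:existence}, $X$ has a tree pole. Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
After rescaling, Theorem~\ref{thm:closed} and Proposition~\ref{prop:existence} also give a relative form of Pu's inequality. If $\chi(N)\ge-2$ and $\alpha^2\ne0$, then every Riemannian metric on $N$ has a loop on which $\alpha$ is nonzero and whose length is at most $\sqrt{\pi\Area(N)/2}$.
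\end{remark}

\section{Tree Poles in Arbitrary Topology}\label{sec:size}

Start with the flat cylinder $\R\times\T$ and the involution $\tau(t,\theta)=(-t,\theta+\pi)$. Choose heights $t_1>\dots>t_k>0$. Cut the cylinder along each circle $t=t_j$, and reglue the two sides by any interval exchange, which may reverse some of the intervals. Perform the $\tau$-symmetric operation at $t=-t_j$, and add points $o$ and $\tau o$ at $t=+\infty$ and $t=-\infty$.

The result is a closed conformal surface $X$ with a free involution. The function $t$ is odd, and it is harmonic away from the two added points, because the cone points are removable singularities. Thus $t=g_o$. Its regular level sets are connected, so $o$ is a tree pole. Theorem~\ref{thm:closed} therefore applies to every metric in the conformal class, whatever the interval exchanges are.

We now perturb two such examples. We use the standard fact that $g_o$, away from its poles, depends smoothly on $o$ and on the conformal structure.

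\begin{lemma}\label{lem:stable}
Let $(X,o)$ be as above, and suppose that the critical points of $g_o$ are nondegenerate. Consider a nearby conformal structure on $N$ and a nearby pole. If the critical points that had equal heights still have equal heights, then the new pole is a tree pole.
\end{lemma}

\begin{proof}
The critical points persist, and no new ones appear. By hypothesis, the number of critical values is unchanged. Fix one regular value of $g_o$ in each interval of regular values. After a small perturbation, each new interval of regular values contains one of these numbers, and the corresponding level set is still a single circle. Level sets over the same interval of regular values are diffeomorphic. Hence all regular level sets are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Suppose first that $M$ is a disk with $k$ crosscaps. At each height $t_j$, use the exchange that reverses one proper subinterval and fixes its complement. This adds one crosscap to $\{t\ge0\}$ and creates one cone point of angle $4\pi$, which is a nondegenerate critical point of $t$. The critical values are distinct. By Lemma~\ref{lem:stable}, every nearby conformal structure has a tree pole.

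Now let $M$ be orientable of genus $g\ge2$, and take $k=g$. At height $t_j$, exchange the two intervals of length $2\varepsilon$ centered at
\[
a_j=(t_j,\theta_j-1),\qquad b_j=(t_j,\theta_j+1),
\]
where $\theta_1=0$, $\theta_2=\pi/2$, and the other $\theta_j$ are arbitrary. This adds one handle to $\{t\ge0\}$. The two left endpoints become a nondegenerate critical point $z_j$, and the two right endpoints become another one, $z_j'$.

For nearby pairs consisting of a marked conformal structure and a pole, let $D_j$ be the value of the Green's function at the critical point near $z_j'$ minus its value at the critical point near $z_j$. The map $D=(D_1,\dots,D_g)$ is smooth. By Lemma~\ref{lem:stable}, its zeros are tree poles.

The map $D$ is a submersion at our example. Indeed, we may tilt the two slits of the $j$-th pair by raising both right endpoints by $\delta_j$, and glue their sides by the same rotations as before. Then $t$ is still the Green's function, and $D_j=\delta_j$.

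We claim that, for small $\varepsilon$, the derivative of $(D_1,D_2)$ with respect to the pole is invertible. Let $u$ be the derivative of $g_o$ as $o$ moves in the direction of angle $\xi$. Up to a fixed nonzero factor, $u$ is the odd harmonic function with singular part $e^t\cos(\theta-\xi)$ at $o$. Since $z_j$ and $z_j'$ are critical points, the corresponding derivative of $D_j$ is $u(z_j')-u(z_j)$. On the uncut cylinder, the odd harmonic function with this singular part is
\[
u_0=2\cosh t\,\cos(\theta-\xi).
\]

We first check that $u\to u_0$ as $\varepsilon\to0$, locally uniformly away from the centers of the slits. Fix $T>t_1$, and let $B_\varepsilon$ be the maximum of $|u-u_0|$ on $\{|t|=T\}$. Apply the maximum principle to $u-u_0$ on $\{|t|\ge T\}$ and to $u$ on $\{|t|\le T\}$. This gives $|u-u_0|\le B_\varepsilon+C$ everywhere, with $C$ independent of $\varepsilon$. Every subsequential limit of $(u-u_0)/(B_\varepsilon+1)$ is thus a bounded odd harmonic function on the sphere with finitely many points removed. Such a function is zero. Hence $B_\varepsilon\to0$, and the convergence follows.

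A neighborhood of the $j$-th pair of slits is a double cover of a disk of fixed radius, branched over $\zeta=\pm\varepsilon$, where the real axis of $\zeta$ is the $\theta$-direction. The sum over the two sheets,
\[
U_j(\zeta)=u(a_j+\zeta)+u(b_j+\zeta),
\]
is harmonic in the whole disk. By the maximum principle, it converges uniformly to $u_0(a_j+\zeta)+u_0(b_j+\zeta)$. Therefore
\[
\frac{u(z_j')-u(z_j)}\varepsilon=\frac{U_j(\varepsilon)-U_j(-\varepsilon)}{2\varepsilon}\longrightarrow-4\cos(1)\cosh(t_j)\sin(\theta_j-\xi).
\]
For $j=1,2$, these limits are linearly independent functions of $\xi$. This proves the claim.

Near our example, $D^{-1}(0)$ is thus a submanifold of codimension $g$ in the space of pairs. By the claim, forgetting the pole immerses it in the Teichm\"uller space of $N$. The pole has two real parameters, so the image contains a submanifold of codimension $g-2$. For $g=2$, this is an open set.
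\end{proof}

\begin{remark}
Every conformal class on $N$ comes from an isometric filling, so Theorem~\ref{thm:size} has content for each class it provides. To see this, take a real analytic curve $C$ isotopic to the image of $\partial M$. Choose a conformal metric in which a collar of $C$ is a flat M\"obius band whose core $C$ has length $\pi$. Multiply the metric by a function that is at least $1$, equals $1$ near $C$, and is large outside a thinner collar. Cutting along $C$ then gives an isometric filling.
\end{remark}

\begin{remark}
The method stops at a specific point. On a nonseparating level curve there is no substitute for \eqref{eq:greenbranch}, and Step 5 of Proposition~\ref{prop:comparison} fails. In the examples above, each orientable handle imposes one condition on the pole, which has only two parameters. We therefore do not expect a generic conformal class of genus at least three to have a tree pole, and we do not know whether every class of genus two has one. However, the proof of Theorem~\ref{thm:closed} needs only some probability measure whose potential for the kernel $\cosh g_p(x)$ is at most $\pi/2$. Whether such a measure exists whenever $\alpha^2\ne0$ is open. A positive answer would prove the conjecture.
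\end{remark}

\end{document}
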